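\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of universality of the minimum modulus]{A short proof of universality of the minimum modulus for random trigonometric polynomials}
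\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook and Nguyen proved that the limit law of the minimum modulus of a random trigonometric polynomial is the same for sub-Gaussian coefficients as for Gaussian ones. We give a short, self-contained proof, which also identifies the law without appeal to the Gaussian case. After a negligible perturbation of the coefficients, we count the entries of the polynomial into a small disc by Kac's formula. The local limit theorem needed for this count rests on the observation that a bounded number of finite differences carries any polynomially large frequency into the range where Taylor expansion applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_j$, $j\in\Z$, be independent copies of a centered random variable $\xi$ with $\E|\xi|^2=1$, and put
\[
P_n(x)=\frac1{\sqrt{2n+1}}\sum_{j=-n}^n\xi_je^{ijx},\qquad m_n=\min_{x\in\R}|P_n(x)|.
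\]
Thus $\sqrt{2n+1}\,m_n$ is the smallest modulus attained on the unit circle by a Kac polynomial of degree $2n$. Littlewood \cite{Li} asked whether this quantity tends to zero when the coefficients are random signs, and Kashin \cite{Ka} showed that it does. The true order of $m_n$ is $1/n$. Konyagin \cite{Ko} proved that $m_n\le n^{-1+\eps}$ with probability tending to one, and Konyagin and Schlag \cite{KS} proved that $\limsup\P(m_n\le\eps/n)\le C\eps$. For Gaussian coefficients, Yakir and Zeitouni \cite{YZ} found that $nm_n$ is asymptotically exponential. The general case was settled by Cook and Nguyen.

\begin{theorem}[{\cite[Theorem 1.2]{CN}}]\label{thm:CN}
Let $\xi$ be sub-Gaussian and centered, with unit variance. Suppose that $\xi$ is real, or that $\xi=(\xi'+i\xi'')/\sqrt2$ with $\xi',\xi''$ real and iid. Then for every $\tau>0$,
\[
\P(m_n>\tau/n)-\P_{\mathrm{Gauss}}(m_n>\tau/n)\longrightarrow0,
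\]
where under $\P_{\mathrm{Gauss}}$ the variable $\xi$, respectively each of $\xi',\xi''$, is a standard real Gaussian.
\end{theorem}

The purpose of this note is to give a much shorter proof. We obtain the following slightly more general statement.

\begin{theorem}[Main result]\label{thm:main}
Let $\xi$ be a sub-Gaussian random variable with $\E\xi=0$ and $\E|\xi|^2=1$. Suppose that either
\[
\text{\rm(R)}\quad \xi\text{ is real},\qquad\text{or}\qquad\text{\rm(C)}\quad \xi\text{ is complex and }|\E\xi^2|<1 .
\]
Then for every $\tau>0$,
\[
\lim_{n\to\infty}\P(m_n>\tau/n)=e^{-\lambda\tau},
\]
where $\lambda=\sqrt{\pi/3}$ in case {\rm(R)} and $\lambda=2\sqrt{\pi/3}$ in case {\rm(C)}.
\end{theorem}

The complex variables of Theorem \ref{thm:CN} have $\E\xi^2=0$. Theorem \ref{thm:CN} therefore follows by applying Theorem \ref{thm:main} once to $\xi$ and once to its Gaussian counterpart.

\begin{remark}
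In \cite[Theorem 1.1 and Corollary 1.5]{CN} the rate is given as $2\sqrt{\pi/3}$ for real coefficients too. For real coefficients $|P_n|$ is an even function, so only half of the circle contributes and the rate is halved. This has no bearing on Theorem \ref{thm:CN}.
\end{remark}

\subsection{Comments on the proof}

The argument of \cite{CN} linearizes $P_n$ on a fine net and compares the resulting point process with the Gaussian one studied in \cite{YZ}. The comparison uses an Edgeworth expansion and a bound on a characteristic function, and that bound is the hardest step. The method was developed further in \cite{CNYZ,MY}. Our proof departs from it in two main ways.

First, we add a Gaussian of size $n^{-2}$ to each coefficient. This moves $m_n$ by $o(1/n)$, but it gives the values and derivatives of the polynomial a joint density. Fourier inversion approximates this density uniformly, and Kac's counting formula \cite{Kac} turns the approximation into the factorial moments of the number of entries into the disc of radius $\tau/n$. No linearization, Edgeworth expansion or prior Gaussian theorem is needed.

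Second, we bound the characteristic function directly. Its modulus is at most $\exp(-\frac12\sum_j\rho(\psi(j))^2)$, where $\psi$ is an exponential polynomial in $j$ and $\rho$ is a subadditive function comparable to $|\cdot|$ near the origin. Small $\psi$ are therefore easy. By subadditivity, a large $\psi$ may be replaced by a finite difference of itself. Differences with a step supplied by Dirichlet's theorem shrink $\psi$ quickly, and by lengthening the last step we can stop at a small \emph{constant} size (Lemma \ref{lem:descent}). This takes the place of the argument by contradiction in \cite[Section 9]{CN}.

Several ingredients come from earlier work. The removal of arcs near rationals goes back to Konyagin and Schlag \cite{KS}. Differencing along a Dirichlet step, and the twisted differences in Lemma \ref{lem:gram}, are used in \cite{CN}; see also \cite{DNN}. Drogin and Hern\'andez \cite{DH} use integer polynomials such as $(z^q-1)^k$ to reach a prescribed scale, for the value of a random polynomial at a single point, and Lemma \ref{lem:descent} is close in spirit to their argument. The function $\rho$ is a variant of the $\xi$-norm of Tao and Vu \cite{TV}. Lemma \ref{lem:sep} is a form of the separation of near-minimizers in \cite{YZ}, where coefficients with a (much larger) Gaussian component are also considered. Factorial moments give Poisson limits for the roots nearest the circle in \cite{MS,CNYZ}, through the Kac--Rice formula in the Gaussian setting of \cite{MS}. For real zeros, the Kac--Rice formula is combined with local limit theorems or Edgeworth expansions in \cite{ADLNP,AP,BCP,DNN}.

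No result of these papers is used below. Beyond Fourier inversion and the central limit theorem, we use only the inequalities of Bernstein, Hoeffding and Bonferroni and Dirichlet's approximation theorem.

\subsection{Organization}
Section \ref{sec:prelim} reduces the problem to a count of downcrossings. Section \ref{sec:walk} states the two estimates on the underlying random walk and proves a non-degeneracy lemma. The moments of the count are computed in Section \ref{sec:moments}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Sections \ref{sec:bad} and \ref{sec:llt} treat the bad arcs and the local limit theorem. Both rely on the characteristic function bound, which is proved in Section \ref{sec:char}.

\subsection{Notation}
Sub-Gaussian means that $\E e^{c|\xi|^2}<\infty$ for some $c>0$. We write $f\ll g$, $g\gg f$ or $f=O(g)$ for $|f|\le Cg$, and $f\asymp g$ for $f\ll g\ll f$. Constants $c,C>0$ may depend on the law of $\xi$, on $\tau$, and on the fixed integers $k,m$. The degree $n$ is assumed large in terms of the same data. Throughout,
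\[
L=\log n,\qquad d=\frac1{nL^3},\qquad \tn y=\operatorname{dist}(y,2\pi\Z).
\]
We put $(N)_k=N(N-1)\cdots(N-k+1)$ and $t_-=\max(-t,0)$. To treat both cases together, let
\[
\K=\R,\quad I=[0,\pi]\quad\text{in case (R)},\qquad\quad \K=\C,\quad I=[0,2\pi]\quad\text{in case (C)}.
\]
In both cases $\lambda=|I|/\sqrt{3\pi}$.

\section{Preliminary reductions}\label{sec:prelim}

\subsection{Passage to a perturbed polynomial}
Let $g_j$ be iid centered Gaussian vectors in $\C=\R^2$, independent of the $\xi_j$, with the same covariance matrix as $\xi$. In case (R) they are real. Set
\[
\eta_j=\xi_j+n^{-2}g_j,\qquad F(x)=\frac1{\sqrt{2n+1}}\sum_{j=-n}^n\eta_je^{ijx},\qquad R(x)=n|F(x)|,
\]
and let $\G$ be the event that $\sup|F|\le L$.

\begin{lemma}\label{lem:sup}
Each of the events $\G^c$ and $\{\sup|F-P_n|>n^{-2}L\}$ has probability at most $e^{-cL^2}$. On $\G$ we have $\sup|F'|\le nL$ and $\sup|F''|\le n^2L$.
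\end{lemma}

\begin{proof}
Bernstein's inequality states that $\sup|f'|\le n\sup|f|$ for a trigonometric polynomial $f$ of degree at most $n$. It gives the last assertion. It also shows that $\sup|f|$ is at most twice the maximum of $|f|$ on a grid of mesh $1/n$. For $f=F$ and for $f=n^2(F-P_n)$, Hoeffding's inequality for sub-Gaussian sums gives $\P(|f(x)|>L/2)\ll e^{-cL^2}$ at each $x$. Sum over the $O(n)$ grid points in a period.
\end{proof}

In case (R) the function $R$ is even, so in both cases it attains its minimum on $I$. By the lemma, $nm_n-\min_IR\to0$ in probability. Convergence of distribution functions on a dense set implies convergence in law, and the exponential law is continuous. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\P\big(\min_IR>\tau\big)\longrightarrow e^{-\lambda\tau}\qquad\text{for almost every }\tau>0.
\end{equation}

\subsection{Smooth points}

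\begin{definition}
A point $x\in\R$ is \emph{smooth} if $\tn{qx}>n^{-3/4}$ for all integers $1\le q\le n^{1/8}$. The set of smooth points of $I$ is denoted by $\Omega$.
\end{definition}

The set $\Omega$ is a finite union of open intervals, and $|I\setminus\Omega|\le2n^{-5/8}$. Taking $q=2$ shows that
\begin{equation}\label{eq:axis}
\operatorname{dist}(x,\pi\Z)>\tfrac12n^{-3/4}\qquad\text{for every smooth }x.
\end{equation}
The next lemma, proved in Section \ref{sec:bad}, allows us to ignore the other points.

\begin{lemma}[Bad arcs]\label{lem:bad}
For fixed $\tau>0$, the probability that $R(x)\le\tau$ for some $x\in I\setminus\Omega$ tends to zero.
\end{lemma}

\subsection{Counting downcrossings}
Almost surely $\eta_n\eta_{-n}\ne0$, and then $|F|^2$ and $|F'|^2$ are trigonometric polynomials of degree exactly $2n$. Call a level $\tau>0$ \emph{regular} if it is not the value of $R$ at a critical point of $|F|^2$, at a boundary point of $\Omega$, or at a point where $|F'|=n/L$. Almost surely only finitely many levels fail to be regular. By Fubini's theorem, almost every $\tau>0$ is almost surely regular for all $n$. We fix such a $\tau$ from now on.

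A \emph{downcrossing} is a point $x\in\Omega$ with $R(x)=\tau$ and $R'(x)<0$. We call it \emph{fast} or \emph{slow} if $F'(x)/n$ lies in
\[
V_{\rm f}=\{v\in\C:1/L<|v|<2L\}\qquad\text{or}\qquad V_{\rm s}=\{v\in\C:|v|<1/L\},
\]
respectively. Let $N_{\rm f}$ and $N_{\rm s}$ count the two kinds. On $\G$, almost surely every downcrossing is of one kind or the other.

\begin{lemma}[Separation]\label{lem:sep}
On $\G$, distinct fast downcrossings $x,x'$ satisfy $\tn{x-x'}>2d$.
\end{lemma}

\begin{proof}
Put $s=|F'(x)|>n/L$ and let $|y-x|\le2d$. Then $|F'(y)-F'(x)|\le2n/L^2\le s/2$. Hence $s/2\le|F'(y)|\le2s$ and $|F(y)|\le\tau/n+4ds$, so that
\[
|F(y)F''(y)|\le\tau nL+4sn/L^2\le(\tau L^3/n+4/L)s^2<s^2/4.
\]
Thus $(|F|^2)''=2|F'|^2+2\Re(\overline FF'')$ is positive on $[x-2d,x+2d]$. A convex function cannot take the same value at two points where its derivative is negative.
\end{proof}

The main step is the following computation, which is carried out in Section \ref{sec:moments}.

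\begin{proposition}[Factorial moments]\label{prop:moments}
For each fixed $k\ge1$ we have $\E[(N_{\rm f})_k\one_\G]\to(\lambda\tau)^k$. Moreover, $\E[N_{\rm s}\one_\G]\to0$.
\end{proposition}

\section{The random walk of values and derivatives}\label{sec:walk}

Fix $k\ge1$. For $\bx=(x_1,\dots,x_k)\in\R^k$, consider
\[
S(\bx)=\big(F(x_r),\,F'(x_r)/n\big)_{r\le k}\in\C^{2k},
\]
which is a sum of $2n+1$ independent steps. We write its characteristic function as
\[
\Phi(\theta)=\E\exp\Big(i\Re\sum_{r=1}^k\big(a_rF(x_r)+b_rF'(x_r)/n\big)\Big),\qquad\theta=(a_r,b_r)_{r\le k}\in\C^{2k}.
\]
The \emph{angles} of $\bx$ are $x_1,\dots,x_k$ in case (C), and the $2k$ numbers $\pm x_1,\dots,\pm x_k$ in case (R). We say that $\bx$ is \emph{spread} if any two entries $y,y'$ of this list satisfy $\tn{y-y'}\ge d$. We say that $\bx$ is \emph{smooth} if every $x_r$ is.

\subsection{The characteristic function and the density}
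The following two theorems are proved in Sections \ref{sec:char} and \ref{sec:llt}, respectively. Their constants do not depend on $\bx$.

\begin{theorem}\label{thm:char}
Let $\bx$ be spread.
\begin{enumerate}
\item[(i)] For $|\theta|\le c\sqrt n$ we have $|\Phi(\theta)|\le\exp(-L^{-C}|\theta|^2)$.
\item[(ii)] If $\bx$ is also smooth, then $|\Phi(\theta)|\le\exp(-L^{-C}|\theta|^{1/3})$ for all $|\theta|\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Local limit theorem]\label{thm:llt}
If $\bx$ is smooth and spread, then $S(\bx)$ has a density $p_{\bx}\le L^C$. If in addition
\begin{equation}\label{eq:far}
\tn{x_r\pm x_s}\ge n^{-3/4}\qquad\text{for all }r\ne s\text{ and both signs},
\end{equation}
then $\sup|p_{\bx}-\gamma^{\otimes k}|\le n^{-1/5}$, where $\gamma(z,v)=3\pi^{-2}e^{-|z|^2-3|v|^2}$.
\end{theorem}

Both proofs start from a product formula. For $w\in\C$, let
\[
\chi(w)=\E e^{i\Re(\xi w)},\qquad\sigma(w)^2=\E(\Re(\xi w))^2=\tfrac12|w|^2+\tfrac12\Re(w^2\,\E\xi^2).
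\]
Taylor expansion near $w=0$ and the hypotheses on $\xi$ give
\begin{equation}\label{eq:taylor}
\chi(w)=\exp\big(-\tfrac12\sigma(w)^2+O(|w|^3)\big)\quad(|w|\le c),\qquad\quad\sigma(w)^2\gg|w|^2\quad(w\in\K).
\end{equation}
By independence,
\begin{equation}\label{eq:product}
\Phi(\theta)=\prod_{|j|\le n}\chi(\psi_\theta(j))\,e^{-\sigma(\psi_\theta(j))^2/(2n^4)},\qquad
\psi_\theta(j)=\frac1{\sqrt{2n+1}}\sum_{r=1}^k\Big(a_r+ib_r\frac jn\Big)e^{ijx_r}.
\end{equation}

\subsection{Non-degeneracy}\label{sec:gram}
Let $y_1,\dots,y_m$ be real numbers with $\tn{y_r-y_s}\ge d$ for $r\ne s$. Let $\mathcal E$ be the space of sequences on $\Z$ of the form
\[
\psi(j)=\sum_{r=1}^m\Big(\alpha_r+\beta_r\frac jn\Big)e^{ijy_r},\qquad\text{normed by}\quad\|\psi\|=\max_r\,(|\alpha_r|+|\beta_r|).
\]
Note that $|\psi(j)|\le m\|\psi\|$ for $|j|\le n$. Let $T_q\psi(j)=\psi(j+q)$. For $\omega\in\C$, the operator $T_q-\omega$ acts on each pair of coefficients separately, by
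\begin{equation}\label{eq:shift}
(\alpha_r,\beta_r)\longmapsto\Big((\zeta-\omega)\alpha_r+\zeta\frac qn\beta_r,\ (\zeta-\omega)\beta_r\Big),\qquad\zeta=e^{iqy_r}.
\end{equation}

\begin{lemma}\label{lem:gram}
Every $\psi\in\mathcal E$ satisfies $\sum_{|j|\le n/2}|\psi(j)|^2\gg nL^{-24m}\|\psi\|^2$.
\end{lemma}

\begin{proof}
Choose $r$ with $|\alpha_r|+|\beta_r|=\|\psi\|$. For $s\ne r$, put $t_s=\tn{y_r-y_s}\in[d,\pi]$ and $q_s=\lfloor\min(n/(8m),\pi/t_s)\rfloor$. Then $L^{-3}\ll q_st_s\le\pi$, so $|e^{iq_sy_r}-e^{iq_sy_s}|\gg L^{-3}$. Consider
\[
D=\prod_{s\ne r}\big(T_{q_s}-e^{iq_sy_s}\big)^2.
\]
By \eqref{eq:shift}, $D$ annihilates every pair except the $r$th. On that pair, each of the $2m-2$ linear factors acts by a triangular matrix whose inverse has norm $O(L^6)$. Hence $D\psi(j)=(\alpha+\beta j/n)e^{ijy_r}$ with $|\alpha|+|\beta|\gg L^{-12m}\|\psi\|$. Since $D$ is a combination, with bounded coefficients, of $O(1)$ shifts by at most $n/4$,
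\[
\sum_{|j|\le n/2}|\psi(j)|^2\gg\sum_{|j|\le n/4}\Big|\alpha+\beta\frac jn\Big|^2\gg n(|\alpha|^2+|\beta|^2).
\]
In the last step the cross terms for $j$ and $-j$ cancel.
\end{proof}

\section{Proof of Proposition \ref{prop:moments} (factorial moments)}\label{sec:moments}

We treat both assertions together. Take $(V,N)=(V_{\rm f},N_{\rm f})$ with any fixed $k$, or $(V,N)=(V_{\rm s},N_{\rm s})$ with $k=1$. Let
\[
U=\{\bx\in\Omega^k:\tn{x_r-x_s}\ge d\text{ for all }r\ne s\}.
\]
Every tuple in $U$ is smooth and spread. In case (R) this uses \eqref{eq:axis}, which gives $\tn{x_r+x_s}>n^{-3/4}$ for all $r,s$. For $0<\delta\le1$, define a random measure on $\Omega$ by
\[
\nu_\delta(dx)=\frac1\delta\,\one\{\tau<R(x)<\tau+\delta,\ F'(x)/n\in V\}\,R'(x)_-\,dx.
\]
The set $I$ splits into at most $4n+1$ intervals on which $R$ is monotone, and each of them has mass at most $1$. Hence $\nu_\delta(\Omega)\le4n+1$.

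Fix a realization in $\G$ for which $\tau$ is regular, and let $\delta$ be small. The set $\{\tau<R<\tau+\delta\}$ then consists of one short interval next to each solution of $R=\tau$. By regularity and a change of variable, $\nu_\delta$ gives such an interval mass $1$ if the solution is counted by $N$, and mass $0$ otherwise. Once these intervals are shorter than $d/2$, we have $\nu_\delta^{\otimes k}(U)=(N)_k$; for $k\ge2$ this uses Lemma \ref{lem:sep}. Bounded convergence and Lemma \ref{lem:sup} now give
\begin{equation}\label{eq:kac}
\limsup_{\delta\to0}\big|\E[(N)_k\one_\G]-\E\nu_\delta^{\otimes k}(U)\big|\le(4n+1)^k\,\P(\G^c)=o(1).
\end{equation}

The density of $\nu_\delta$ at $x$ is $w(F(x),F'(x)/n)$, where
\[
w(z,v)=\frac{n^2}\delta\,\one\{\tau<n|z|<\tau+\delta\}\,\one_V(v)\Big(\frac{\Re(\bar zv)}{|z|}\Big)_-.
\]
In polar coordinates we find
\begin{equation}\label{eq:weight}
\int_\C w(z,v)\,dz=(2\tau+\delta)\,|v|\,\one_V(v),
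\end{equation}
and in particular $\int_{\C^2}w\ll L^3$. By Fubini's theorem,
\[
\E\nu_\delta^{\otimes k}(U)=\int_U\Big(\int_{\C^{2k}}w^{\otimes k}\,p_{\bx}\Big)d\bx .
\]
We apply Theorem \ref{thm:llt}. The tuples violating \eqref{eq:far} have measure $O(n^{-3/4})$, so they contribute $O(n^{-3/4}L^{C+3k})$. The remaining tuples of $U$ have measure $|I|^k-o(1)$, and for them we may replace $p_{\bx}$ by $\gamma^{\otimes k}$ at a cost of $O(n^{-1/5}L^{3k})$. Finally, $e^{-|z|^2}=1+O(n^{-2})$ on the support of $w$. So \eqref{eq:weight} gives, uniformly in $\delta$,
\[
\E\nu_\delta^{\otimes k}(U)=\big((2\tau+\delta)\,|I|\,J(V)\big)^k+o(1),\qquad J(V)=\frac3{\pi^2}\int_V|v|e^{-3|v|^2}\,dv .
\]
Letting $\delta\to0$ and using \eqref{eq:kac}, we obtain $\E[(N)_k\one_\G]=(2\tau|I|J(V))^k+o(1)$. As $n\to\infty$ we have $J(V_{\rm s})\to0$ and
\[
J(V_{\rm f})\longrightarrow\frac6\pi\int_0^\infty t^2e^{-3t^2}\,dt=\frac1{2\sqrt{3\pi}}.
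\]
Since $\lambda=|I|/\sqrt{3\pi}$, the proposition follows.\qed

\section{Proof of Theorem \ref{thm:main} (main result)}\label{sec:main}

Let $X=N_{\rm f}\one_\G$. By the Bonferroni inequalities, the partial sums of $\sum_{k\ge0}(-1)^k\E(X)_k/k!$ lie alternately above and below $\P(X=0)$. Proposition \ref{prop:moments} therefore gives $\P(X=0)\to e^{-\lambda\tau}$.

By Lemmas \ref{lem:sup} and \ref{lem:bad} and Proposition \ref{prop:moments}, with probability $1-o(1)$ the event $\G$ holds, $\tau$ is regular, $R>\tau$ on $I\setminus\Omega$, and $N_{\rm s}=0$. Assume all of this. If $X\ge1$, then clearly $\min_IR\le\tau$. Conversely, suppose that $\min_IR\le\tau$. Since $0\notin\Omega$, we have $R(0)>\tau$, so there is a first point $x\in I$ with $R(x)=\tau$. It lies in $\Omega$ and satisfies $R'(x)\le0$. By regularity $R'(x)<0$, so $x$ is a downcrossing. It is not slow, hence it is fast, and $X\ge1$.

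Thus $\P(\min_IR>\tau)=\P(X=0)+o(1)$. This proves \eqref{eq:goal}, and with it the theorem.\qed

\section{Proof of Lemma \ref{lem:bad} (bad arcs)}\label{sec:bad}

We may work on $\G$. Suppose first that $R(x)\le\tau$ at a point within $1/(nL^2)$ of $\pi\Z$. Then $|F(0)|\le2/L$ or $|F(\pi)|\le2/L$. By the central limit theorem and Lemma \ref{lem:sup}, each of $F(0)$ and $F(\pi)$ converges in law to $g_0$, which has no atom. So this case has probability $o(1)$.

Let $B$ be the set of the remaining points of $I\setminus\Omega$. For each $q\le n^{1/8}$, the condition $\tn{qx}\le n^{-3/4}$ defines $q$ arcs of the circle, each of length $2n^{-3/4}/q$. These can be covered by $O(n^{3/4})$ arcs of length $n^{-3/2}$. Hence there is a set $B'\subset B$ of $O(n^{7/8})$ points that comes within $n^{-3/2}$ of every point of $B$. If $R\le\tau$ somewhere on $B$, then $|F(x)|\le\eps:=2Ln^{-1/2}$ for some $x\in B'$.

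We bound the probability of this by Esseen's method \cite{Es}. The probability density $\eps^2(1-\eps|\Re a|)_+(1-\eps|\Im a|)_+$ on $\C$ has a nonnegative Fourier transform, which is $\gg1$ on the disc of radius $\eps$. Therefore
\[
\P(|F(x)|\le\eps)\ll\eps^2\int_{|a|\le\sqrt2/\eps}\big|\E e^{i\Re(aF(x))}\big|\,da .
\]
Each $x\in B$ is spread as a $1$-tuple, and $1/\eps=o(\sqrt n)$. By Theorem \ref{thm:char}(i) with $\theta=(a,0)$, the right side is $O(\eps^2L^C)=O(L^{C+2}/n)$. The sum over $B'$ is $O(n^{-1/8}L^{C+2})=o(1)$.\qed

\section{Proof of Theorem \ref{thm:llt} (local limit theorem)}\label{sec:llt}

Let $C$ be the constant of Theorem \ref{thm:char}(ii), and put $A=L^{3C+6}$. Substituting $\theta=L^{3C}u$, we get
\begin{equation}\label{eq:tail}
\int_{|\theta|\ge A}|\Phi(\theta)|\,d\theta\le L^{12kC}\int_{|u|\ge L^6}e^{-|u|^{1/3}}\,du\le\frac1n .
\end{equation}
So $\int|\Phi|\ll A^{4k}$, and Fourier inversion gives the first assertion.

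Now assume \eqref{eq:far}. Summation by parts shows that for $l=0,1,2$,
\[
\frac1{2n+1}\sum_{|j|\le n}\Big(\frac jn\Big)^le^{ijy}\ll\frac1{n\tn y}.
\]
By \eqref{eq:far} and \eqref{eq:axis}, this is $O(n^{-1/4})$ for $y=x_r-x_s$ with $r\ne s$, and for $y=x_r+x_s$ with any $r,s$. At $y=0$ the three averages are $1$, $0$ and $\frac13+O(1/n)$. Expanding $|\psi_\theta(j)|^2$ and $\psi_\theta(j)^2$ in the formula for $\sigma^2$, we obtain
\[
\sum_{|j|\le n}\sigma(\psi_\theta(j))^2=Q(\theta)+O(n^{-1/4}|\theta|^2),\qquad Q(\theta)=\sum_{r=1}^k\Big(\frac{|a_r|^2}2+\frac{|b_r|^2}6\Big).
\]
Also $\psi_\theta(j)\ll|\theta|/\sqrt n$ for $|j|\le n$. So \eqref{eq:taylor} and \eqref{eq:product} give
\[
\Phi(\theta)=e^{-Q(\theta)/2}+O(n^{-1/4}A^3)\qquad(|\theta|\le A).
\]
The function $e^{-Q/2}$ is the characteristic function of $\gamma^{\otimes k}$, and its integral over $|\theta|\ge A$ is at most $1/n$. Together with \eqref{eq:tail}, Fourier inversion yields
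\[
\sup|p_{\bx}-\gamma^{\otimes k}|\ll n^{-1/4}A^{4k+3}=o(n^{-1/5}).\qquad\qed
\]

\section{Proof of Theorem \ref{thm:char} (characteristic function)}\label{sec:char}

Let $y_1,\dots,y_m$ be the angles of $\bx$, and let $\mathcal E$ be the corresponding space from Section \ref{sec:gram}. The following lemma contains all of the arithmetic.

\begin{lemma}[Descent]\label{lem:descent}
Fix $c_0>0$, and suppose that $y_1,\dots,y_m$ are smooth. For every $\psi\in\mathcal E$ with $c_0\le\|\psi\|\le n^3$, there is a sum $\psi^*$ of at most $2^{25m}$ terms $\pm T_u\psi$, with $0\le u\le n/2$, such that
\[
c_0\le\|\psi^*\|\le3c_0 .
\]
\end{lemma}

\begin{proof}
Write $\Delta_q=T_q-1$. By \eqref{eq:shift},
\begin{equation}\label{eq:factor}
\Delta_q\text{ multiplies }|\alpha_r|+|\beta_r|\text{ by a factor within }q/n\text{ of }|e^{iqy_r}-1|,
\end{equation}
and $T_u$ has norm at most $2$ for $0\le u\le n$.

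Dirichlet's theorem provides, for any integer $M\ge1$, an integer $1\le q\le M^m$ with $\tn{qy_r}\le2\pi/M$ for all $r$. We take $M=\lfloor n^{1/(8m)}\rfloor$, so that $q\le n^{1/8}$. By \eqref{eq:factor}, the operator $\Delta_q$ has norm $O(n^{-1/(8m)})$. Hence $\|\Delta_q^{25m}\psi\|\ll n^{-1/8}$, and there is $0\le s<25m$ for which $\varphi=\Delta_q^s\psi$ satisfies
\[
\|\varphi\|\ge c_0>\|\Delta_q\varphi\| .
\]

The last difference may have shrunk $\varphi$ too much, so we lengthen its step. Choose $r$ such that the $r$th pair of coefficients of $\varphi$ attains $\|\varphi\|$, and put $t=\tn{qy_r}$. Then $t\le2\pi/M\le\pi/2$, and $t>n^{-3/4}$ because $y_r$ is smooth. The integer $\ell=\lceil\pi/(2t)\rceil$ satisfies $\ell t\in[\pi/2,\pi]$ and $\ell q\le2n^{7/8}$. By \eqref{eq:factor},
\[
\|\Delta_{\ell q}\varphi\|\ge(\sqrt2-2n^{-1/8})\|\varphi\|\ge c_0 .
\]
Let $h\le\ell$ be the least positive integer with $\|\Delta_{hq}\varphi\|\ge c_0$. The identity
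\[
\Delta_{hq}\varphi=\Delta_{(h-1)q}\varphi+T_{(h-1)q}\Delta_q\varphi
\]
shows that $\|\Delta_{hq}\varphi\|\le c_0+2c_0$. So we may take $\psi^*=\Delta_{hq}\Delta_q^s\psi$. It expands into $2^{s+1}$ terms, whose shifts are at most $(h+s)q\le n/2$.
\end{proof}

We now prove the theorem. Let $\psi=\psi_\theta$ in case (C) and $\psi=\Re\psi_\theta$ in case (R). In both cases $\psi$ belongs to $\mathcal E$, takes values in $\K$, and satisfies $\|\psi\|\asymp|\theta|/\sqrt n$. Moreover, \eqref{eq:product} holds with $\psi$ in place of $\psi_\theta$, since for real $\xi$ the functions $\chi$ and $\sigma$ depend only on $\Re w$.

With $\tilde\xi$ an independent copy of $\xi$, define $\rho\ge0$ by
\[
\rho(w)^2=1-|\chi(w)|^2=\tfrac12\,\E\big|e^{i\Re((\xi-\tilde\xi)w)}-1\big|^2 .
\]
The first expression gives $|\chi|\le e^{-\rho^2/2}$, so
\begin{equation}\label{eq:rho}
|\Phi(\theta)|\le\exp\Big(-\frac12\sum_{|j|\le n}\rho(\psi(j))^2\Big).
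\end{equation}
The second expression and Minkowski's inequality give $\rho(w\pm w')\le\rho(w)+\rho(w')$. By \eqref{eq:taylor}, we can fix $c_0>0$ such that $\rho(w)\gg|w|$ for all $w\in\K$ with $|w|\le3mc_0$. Lemma \ref{lem:gram} then shows that
\begin{equation}\label{eq:small}
\sum_{|j|\le n/2}\rho(\varphi(j))^2\gg nL^{-24m}\|\varphi\|^2\qquad\text{for all $\K$-valued }\varphi\in\mathcal E\text{ with }\|\varphi\|\le3c_0 .
\end{equation}
We distinguish three ranges.

\smallskip
\emph{Low frequencies: $\|\psi\|\le c_0$.} Taking $\varphi=\psi$ in \eqref{eq:small} and using \eqref{eq:rho}, we get $|\Phi(\theta)|\le\exp(-cL^{-24m}|\theta|^2)$. This proves (i), and it also proves (ii) in this range.

\smallskip
\emph{Middle frequencies: $\|\psi\|>c_0$ and $|\theta|\le n^3$.} Here we use that $\bx$ is smooth. The sequence $\psi^*$ of Lemma \ref{lem:descent} is $\K$-valued. By the subadditivity of $\rho$, the Cauchy--Schwarz inequality and \eqref{eq:small},
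\[
4^{25m}\sum_{|j|\le n}\rho(\psi(j))^2\ge\sum_{|j|\le n/2}\rho(\psi^*(j))^2\gg nL^{-24m}.
\]
Hence $|\Phi(\theta)|\le\exp(-cnL^{-24m})$. This gives (ii), since $n\ge|\theta|^{1/3}$.

\smallskip
\emph{High frequencies: $|\theta|>n^3$.} We keep only the Gaussian factors in \eqref{eq:product}. By \eqref{eq:taylor} and Lemma \ref{lem:gram}, $|\Phi(\theta)|\le\exp(-cL^{-24m}n^{-4}|\theta|^2)$. This gives (ii), since $n^{-4}|\theta|^2\ge|\theta|^{2/3}$.\qed

\end{document}
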